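# Exact Distributed Consensus of Multi-agent Systems with Arbitrary Matching Uncertainties over Switching Directed Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Duan and Lewis gave a fully distributed protocol that keeps the consensus error of linear agents ultimately bounded, provided that the graph is fixed and undirected and the matching uncertainties grow at most linearly. We construct a protocol that drives this error exponentially to zero under arbitrary switching among directed graphs with spanning trees. It is designed from the stabilizable nominal model alone and uses only relative states. The growth condition can also be removed. For all locally bounded uncertainties and all such switching, the error along every global solution tends to zero in $L^q$ over moving windows for every $q<\infty$, with an estimate independent of both. It tends to zero pointwise if either the switching rate or the size of the uncertainties obeys a growth envelope, which the designer may choose freely. Bounded uncertainties give bounded inputs. Two converse theorems show that the two envelopes cannot both be dropped, and that spanning trees are eventually necessary at every instant.

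## 1 Introduction

Agents that must move together are seldom identical. A standard model gives them common linear dynamics and lets their differences enter through the input channel. For this model, Li, Duan and Lewis [1] designed an adaptive protocol that needs no global information. Their main theorem (Section 3.2 of [1]) assumes a fixed connected undirected graph and uncertainties satisfying $\|f_i\|\le d_i+e_i\|x_i\|$. Each agent measures the norm of its own state as well as relative states. The error converges to a residual set whose size depends on the graph and on the unknown constants. Directed and switching graphs are left there as an open direction.

Later work follows two lines. In the adaptive line, fixed directed graphs were treated for nominal agents in [2], for bounded disturbances in [3], and for a leader with bounded input in [4]. Matching uncertainties on a fixed directed graph are handled in [5], where each agent tracks a local reference model. The protocols of [6] reach a prescribed positive error level on fixed directed graphs under bounded disturbances of unknown size.

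The second line uses funnel control [7], in which the gain becomes infinite as the error approaches a prescribed boundary. Funnel coupling was proposed in [8]. Lee, Trenn and Shim [9] proved that it gives asymptotic synchronization, with bounded inputs under additional conditions, for fully actuated agents on a fixed undirected graph. Prescribed performance protocols cover leader-follower networks of triangular nonlinear agents [10]. Ni, Huang and Song [11] allow such networks to switch by reconfiguring the performance bounds on each switching interval.

This paper asks whether one protocol can give exact consensus with no restriction on either the size of the uncertainties or the speed of switching. The answer is yes in $L^q$ for every finite $q$. It is no in $L^\infty$ for every relative-state protocol that remains defined under small measurement perturbations. An arbitrarily weak prescribed restriction on either quantity restores pointwise convergence. In particular, under the uncertainty assumption of [1] we obtain exact exponential consensus on switching directed graphs without any dwell time.

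The closest works are [9] and [11]. We take the shrinking node-wise funnel and a maximum principle from [9], and the idea of adjusting a funnel at a switch appears in [11]. The change of coordinates is the regular form of sliding mode control [12]. To our knowledge, three points are new. First, the funnels are reopened on a summable schedule, which makes the error estimate uniform in the switching and the uncertainty. Second, a periodic widening of the funnels yields bounded inputs under arbitrarily fast switching. Third, we prove the impossibility result for $L^\infty$.

Section 2 collects graph lemmas. Sections 3 and 4 treat networks without and with a leader. Section 5 adds non-matching disturbances. Section 6 gives the counterexamples, and Section 7 concludes.

## 2 Notation and Graph Theory

We write $\|\cdot\|$ for the maximum norm and its induced matrix norm, and $a_+=\max\{a,0\}$. For scalars or vectors $y_1,\dots,y_N$, let $\operatorname{osc}y=\max_{i,j}\|y_i-y_j\|$. We often use the following fact: at almost every time, the derivative of a maximum of finitely many locally Lipschitz functions equals the derivative of any function attaining it.

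A directed graph on $N\ge2$ nodes has weights $a_{ij}\in\{0\}\cup[\underline a,\overline a]$, where $\underline a>0$ and $a_{ii}=0$. If $a_{ij}>0$, there is an edge from $j$ to $i$, and $j$ is a neighbor of $i$. The Laplacian is given by $(\mathcal Ly)_i=\sum_ja_{ij}(y_i-y_j)$. A *root* is a node from which all nodes are reachable. A graph is *rooted* if it has a root, that is, if it contains a directed spanning tree.

A *switching graph* has right-continuous, piecewise constant weights, with finitely many switches in each bounded interval. No dwell time is assumed.

**Lemma 1.** There is a constant $c_*$, depending only on $N,\underline a,\overline a$, such that the following hold.

(a) If every node is reachable from a set $J$, there is $c\in[0,c_*]^N$ with $c_i=0$ on $J$ and $(\mathcal Lc)_i\ge1$ outside $J$.

(b) For each $y\in\mathbf R^N$, every node is reachable from $\{j:(\mathcal Ly)_j\le0\}$.

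(c) If the graph is rooted, then $\operatorname{osc}y\le2c_*\|\mathcal Ly\|$ for all $y\in\mathbf R^N$.

**Proof.** (a) Put $\vartheta=\underline a/(2N\overline a)$ and $c_*=2/(\underline a\vartheta^N)$. Let $\ell_i$ be the distance from $J$ to $i$, and set $c_i=c_*(1-\vartheta^{\ell_i})$. A node $i\notin J$ has a neighbor at distance $\ell_i-1$, so
$$(\mathcal Lc)_i\ge c_*(\underline a\vartheta^{\ell_i-1}-N\overline a\vartheta^{\ell_i})=\tfrac12c_*\underline a\vartheta^{\ell_i-1}\ge1 .$$

(b) Among the nodes from which $i$ is reachable, including $i$, choose $j$ minimizing $y_j$. All neighbors of $j$ are among these nodes, so $(\mathcal Ly)_j\le0$.

(c) Apply (a) with $J=\{o\}$, where $o$ is a root, and let $\lambda>\|\mathcal Ly\|$. The Laplacian of $\pm y-\lambda c$ is nonnegative at a maximizing node, so that node is $o$. Hence $|y_i-y_o|\le\lambda c_*$ for all $i$. ∎

The next lemma is a form of Moreau's theorem [13]. We include a proof because the root may change with time.

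**Lemma 2.** If a switching graph is rooted at all times, the transition matrix of $\dot y=-\mathcal L(t)y$ satisfies
$$\operatorname{osc}\big(\Phi(t,s)y\big)\le\kappa_0e^{-2\mu(t-s)}\operatorname{osc}y,\qquad t\ge s,$$
where $\kappa_0,\mu>0$ depend only on $N,\underline a,\overline a$.

**Proof.** The matrix $\Phi$ is stochastic. It suffices to find a column of $\Phi(s+1,s)$ whose entries are at least a fixed $\theta>0$, since that matrix then contracts $\operatorname{osc}$ by the factor $1-\theta$. Take $s=0$.

Some node $o$ is a root on a subset of $[0,1]$ of measure at least $1/N$. Divide $[0,1]$ into $N-1$ consecutive intervals, each meeting this subset in measure at least $N^{-2}$. The functions $\pi_i(t)=e^{N\overline at}\Phi_{io}(t,0)$ satisfy $\pi_o(0)=1$ and $\dot\pi_i\ge\sum_ja_{ij}\pi_j\ge0$.

Suppose that $\pi_j\ge b$ on a proper subset $S\ni o$ at the start of one of the intervals. Whenever $o$ is a root, an edge leaves $S$. Thus $\sum_{i\notin S}\pi_i$ gains at least $\underline abN^{-2}$ during the interval, and some $i\notin S$ ends with $\pi_i\ge\underline abN^{-3}$. Induction gives $\theta=e^{-N\overline a}\min\{1,\underline aN^{-3}\}^{N-1}$. ∎

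## 3 Exact Robust Leaderless Consensus

Consider the agents
$$\dot x_i=Ax_i+B[g_iu_i+f_i(x,t)],\qquad i=1,\dots,N,\tag{1}$$
where $x_i\in\mathbf R^n$, $u_i\in\mathbf R^p$, and $x$ collects all states. The pair $(A,B)$ is known and stabilizable, and $B\ne0$. After a linear change of input we may assume that $B$ has full column rank. The constants $g_i>0$ are unknown and may represent, for example, different masses. The model of [1] has $g_i=1$ and $f_i=f_i(x_i,t)$.

**Assumption 1.** Each $f_i$ is continuous in $x$, measurable in $t$, and bounded on bounded sets of $(x,t)$.

**Assumption 2.** The switching graph is rooted at every time. The root may change.

We measure the consensus error by $\delta(t)=\operatorname{osc}x(t)$.

### 3.1 Distributed Funnel Protocol

Choose $\alpha>0$ such that $(A+\alpha I,B)$ is stabilizable. This is equivalent [14] to the existence of $P>0$ with
$$AP+PA^T+2\alpha P-2BB^T<0.\tag{2}$$
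Set $C=(B^TP^{-1}B)^{-1}B^TP^{-1}$, so that $CB=I$. Choose also a $C^1$ function $\epsilon$ with
$$0<\epsilon\le1,\qquad-1\le\dot\epsilon\le0,\qquad\lim_{t\to\infty}\epsilon(t)=0.\tag{3}$$
One example is $\epsilon(t)=e^{-t^2}$.

Agent $i$ uses only the time and the signal
$$\zeta_i=Cz_i,\qquad z_i=\sum_ja_{ij}(t)(x_i-x_j).$$
Let $t^i_1=0$, and let $t^i_2<t^i_3<\cdots$ be the instants at which $\zeta_i$ jumps. All such instants are switching instants. The protocol is
$$u_i=-k(t)\zeta_i-\beta\!\left(\frac{\zeta_i}{R_i(t)}\right),\qquad k=\epsilon^{-3},\qquad\beta(v)=\operatorname{sgn}(v)\frac{(2|v|-1)_+}{1-|v|},\tag{4}$$
where $\beta$ acts on each component. The funnel radius is $R_i=r+\rho_i$, with
$$\begin{aligned}
r(t)&=\epsilon(t)^2+(\lfloor t\rfloor+1-t)\,\epsilon(t),\\
\rho_i(t)&=2\|\zeta_i(t^i_m)\|\Big(1-\frac{t-t^i_m}{\tau^i_m}\Big)_+,\qquad t^i_m\le t<t^i_{m+1},\\
\tau^i_m&=2^{-m}\,\epsilon(t^i_m)^2\exp\big(-\|\zeta_i(t^i_m)\|\big).
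\end{aligned}\tag{5}$$
Here $t^i_{m+1}=\infty$ if there is no further jump. Thus an agent reopens its funnel whenever its measurement jumps, and the closing times are summable. The barrier $\beta$ is odd, nondecreasing and locally Lipschitz on $(-1,1)$, and it vanishes on $[-\frac12,\frac12]$.

A *solution* is a locally Lipschitz $x$ that satisfies $\|\zeta_i\|<R_i$ and obeys (1) and (4) almost everywhere. Uniqueness is not needed.

Let $\Pi=I-BC$, $\sigma_i=Cx_i$ and $\eta_i=\Pi x_i$. Then $x_i=B\sigma_i+\eta_i$, and
$$\dot\sigma_i=g_iu_i+w_i,\qquad w_i=CAx_i+f_i,\qquad\dot\eta_i=\Pi A\eta_i+\Pi AB\sigma_i.\tag{6}$$
In each of the $p$ input channels we have $\zeta=\mathcal L\sigma$.

**Lemma 3.** Let Assumption 1 hold, and let the switching graph be arbitrary. A solution exists from every initial state. If a maximal solution is defined on $[0,T)$ with $T<\infty$, then $x$ is unbounded.

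**Proof.** Since $\|\zeta_i(0)\|<R_i(0)$, Carathéodory's theorem gives local existence. Suppose that $T<\infty$ and that $x$ is bounded. Choose $T'<T$ such that $[T',T)$ contains no switch and no integer. On this interval $R_i$ is Lipschitz and $R_i\ge\epsilon(T)^2$.

Fix an input channel and suppress its index. Put $v_i=\zeta_i/R_i$ and $y_i=g_i\beta(v_i)$. By (6), there are constants $H,H'>0$ such that
$$R_i\dot v_i=-(\mathcal Ly)_i+\varphi_i,\qquad|\varphi_i|<H,\qquad|\dot v_i|\le H'(1+\|y\|).\tag{7}$$
Let $\Gamma=Hc_*+1$. We claim that if $t_0\in[T',T)$ and $\|y(t_0)\|\le M$, then $\|y(t)\|<M+\Gamma$ for all $t<T$ with
$$0\le t-t_0\le\frac1{2H'(1+M+\Gamma)}.$$

Otherwise, let $t_1$ be the first time in this window at which $\|y\|=M+\Gamma$. Let $J=\{j:v_j(t_0)\le0\}$. For $j\in J$, (7) gives $v_j\le\frac12$, and hence $y_j\le0$, on $[t_0,t_1]$. By Lemma 1(b), Lemma 1(a) applies to $J$. Take the resulting vector $c$ and set
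$$W=\max_i(y_i-Hc_i).$$
Then $W(t_0)\le M$. Whenever $W>M$, a maximizing index $i$ lies outside $J$ and satisfies $(\mathcal Ly)_i\ge H(\mathcal Lc)_i\ge H$. By (7), $\dot v_i<0$, so $\dot W\le0$ at almost all such times. Therefore $W\le M$, and $y_i\le M+Hc_*$ on $[t_0,t_1]$. The same argument applies to $-y$. This contradicts the choice of $t_1$ and proves the claim.

Apply the claim successively with $M=\|y(T')\|+m\Gamma$ for $m=0,1,\dots$. The window lengths have infinite sum, so finitely many windows cover $[T',T)$. Hence $y$ is bounded in every channel. It follows that $x(T^-)$ exists and that $\|\zeta_i(T^-)\|<R_i(T^-)$.

At time $T$, either $\zeta_i$ does not jump and $R_i(T)\ge R_i(T^-)$, or it jumps and $R_i(T)>2\|\zeta_i(T)\|$. In both cases the solution continues, which contradicts maximality. ∎

### 3.2 Convergence and Boundedness of the Inputs

Define
$$\bar\epsilon(t)=\max_{0\le s\le t}e^{-\alpha(t-s)}\epsilon(s).$$
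This function decreases to zero and dominates $\epsilon$. It is $O(e^{-\alpha t})$ when $\epsilon=e^{-t^2}$.

Let $\nu(t)$ be the number of switches in $(t-1,t]$. Along a solution, and for $b>0$, put
$$F_b(t)=1+\sup\{\operatorname{osc}f(x(s),s):\ s\le t,\ \delta(s)\le b\},$$
with $\sup\emptyset=0$. Consider the following conditions as $t\to\infty$:

- **(S)** $\nu(t)=o(\log(1/\epsilon(t)))$.
- **(U)** $F_b(t)=o(1/\epsilon(t))$ for every $b>0$.

For every choice of $\epsilon$, condition (S) holds under any dwell time or average dwell time, and (U) holds for bounded uncertainties.

**Theorem 1.** Suppose that Assumptions 1 and 2 hold, and apply the protocol (4)–(5). Along every solution, $\delta$ is bounded on bounded subsets of the interval of existence. Every solution defined on $[0,\infty)$ has the following properties.

i) For each $1\le q<\infty$ and all $t\ge0$,
$$\int_t^{t+1}\delta(s)^q\,ds\le\kappa_q\Big[\big(e^{-\alpha t}\delta(0)+\bar\epsilon(t)\big)^q+\epsilon(t)^2\Big].\tag{8}$$
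The constant $\kappa_q$ depends only on $q,A,B,P,\alpha,N,\underline a,\overline a$. In particular, it is independent of the uncertainties and of the switching.

ii) If either (S) or (U) holds, then $\delta(t)=O(\bar\epsilon(t)+\epsilon(t)^{1/2})$. Hence $\delta(t)\to0$.

iii) If (U) holds, the barrier terms in (4) vanish from some time on, and
$$\|u_i(t)\|=O\Big(1+\sup_{s\le t}\operatorname{osc}f(x(s),s)\Big),$$
$$\limsup_{t\to\infty}\|u_i(t)\|\le\kappa_u\limsup_{t\to\infty}\operatorname{osc}f(x(t),t).$$
The constant $\kappa_u$ depends only on $N,\underline a,\overline a$ and the $g_i$.

**Proof.** Let $D=\operatorname{osc}\sigma$ and $E=\operatorname{osc}\eta$, so that $\delta\le\|B\|D+E$. In Steps 1 and 2, $\kappa$ denotes constants depending only on the data listed in i). In Steps 3 and 4 it may also depend on the solution, but not on $t$ or $m$.

*Step 1: basic inequalities.* The subspace $\ker C=\operatorname{im}\Pi$ is invariant under $\Pi A$. On it we have $B^TP^{-1}\eta=0$. Thus (2) gives, for some $\alpha'>\alpha$,
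$$2\eta^TP^{-1}\Pi A\eta=\eta^TP^{-1}(AP+PA^T-2BB^T)P^{-1}\eta\le-2\alpha'\eta^TP^{-1}\eta .$$
Hence $\|e^{\Pi At}\Pi\|\le\kappa e^{-\alpha't}$, and (6) yields
$$E(t)\le\kappa e^{-\alpha't}\delta(0)+\kappa\int_0^te^{-\alpha'(t-s)}D(s)\,ds.\tag{9}$$
Lemma 1(c) and the definition of $\zeta_i$ give
$$D\le2c_*\max_iR_i,\qquad\|\zeta_i\|\le N\overline aD.\tag{10}$$
A bounded interval contains finitely many reopenings. So $R_i$, $D$, $E$ and $\delta$ are bounded on it, which proves the first assertion.

If agent $i$ has the largest value of $\sigma$ in some channel, then $\zeta_i\ge0$ and $u_i\le0$ in that channel. The signs are reversed for the smallest value. Therefore, almost everywhere,
$$\dot D\le\operatorname{osc}w\le\kappa\delta+\operatorname{osc}f.\tag{11}$$

*Step 2: proof of i).* Since $\tau^i_m\le\epsilon(t^i_m)/2$ and $|\dot\epsilon|\le1$, we have $\epsilon(t^i_m)\le2\epsilon(s)$ for $s\in[t^i_m,t^i_m+\tau^i_m]$. Every such interval that meets $[t,\infty)$ therefore has
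$$\tau^i_m\le4\cdot2^{-m}\epsilon(t)^2\exp(-\|\zeta_i(t^i_m)\|).$$
Summing over $m$ and using $a^qe^{-a}\le q^q$ for $a\ge0$, we obtain
$$\operatorname{meas}\{s\ge t:\rho_i(s)>0\}\le4\epsilon(t)^2,\qquad\int_t^\infty\rho_i^q\,ds\le4(2q)^q\epsilon(t)^2.\tag{12}$$
Since $r\le2\epsilon$, (10) now gives
$$\int_t^{t+1}D^q\,ds\le\kappa\big(\epsilon(t)^q+\epsilon(t)^2\big).\tag{13}$$
Split the integral in (9) at the integers and use (13) with $q=1$. It is at most
$$\kappa\sum_{0\le j\le t}e^{-\alpha'(t-j)}\epsilon(j)\le\kappa\bar\epsilon(t)\sum_{0\le j\le t}e^{-(\alpha'-\alpha)(t-j)}.$$
Consequently,
$$E(t)\le\kappa\big(e^{-\alpha t}\delta(0)+\bar\epsilon(t)\big).\tag{14}$$
Inequalities (13) and (14) prove (8).

*Step 3: proof of ii).* Put $h=17N\epsilon(t)^2$, and let $t\ge1$ be so large that $h\le\epsilon(t)$. Then $\epsilon(t-h)\le2\epsilon(t)$. By (12), the times after $t-h$ at which some $\rho_i$ is positive have measure at most $16N\epsilon(t)^2<h$. Hence there is $t'\in[t-h,t)$ at which all the $\rho_i$ vanish. For this $t'$,
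$$D(t')\le2c_*r(t'),\qquad r\le4\epsilon(t)\ \text{ on }[t',t].\tag{15}$$

Suppose that (S) holds. On $[t',t]$ let $Z(s)=4\epsilon(t)+\max_i\rho_i(s)$. Then $D\le2c_*Z$, and $Z$ is nonincreasing between switches. Since $D$ is continuous, a reopening at time $s$ sets
$$\rho_i(s)\le2N\overline aD(s)\le4N\overline ac_*Z(s^-).$$
Each switch therefore multiplies $Z$ by at most $1+4N\overline ac_*$. It follows that
$$D(t)\le8c_*(1+4N\overline ac_*)^{\nu(t)}\epsilon(t)=O(\epsilon(t)^{1/2}).$$

Suppose instead that (U) holds. Let $b=\|B\|+\sup E$, which is finite by (14), and write $F=F_b$. As long as $D\le1$ on $[t',t]$, we have $\delta\le b$, so (11) gives $\dot D\le\kappa F(t)$. Until $D$ first reaches $1$, it is thus at most $2c_*r(t')+\kappa F(t)h$. By (15) and (U), this quantity is $O(\epsilon(t))$. For large $t$, therefore, $D$ does not reach $1$ on $[t',t]$, and
$$D(t)\le2c_*r(t')+\kappa F(t)\epsilon(t)^2=O(\epsilon(t)).\tag{16}$$
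In both cases ii) follows from (14), because $e^{-\alpha t}\le\bar\epsilon(t)/\epsilon(0)$.

*Step 4: proof of iii).* Take $t=m$ in (16), where $m$ is a large integer. Since $m-h\le t'<m$, (5) gives $r(t')\le4\epsilon(m)^2+h$. Hence
$$D(m)\le\kappa F(m)\epsilon(m)^2.\tag{17}$$
At time $m$, however, $r$ jumps above $\epsilon(m)$. We show that the barriers never act again.

Suppose that they vanish on $[m,t)$ for some $t\ge m$. There each channel obeys $\dot\sigma=-k\operatorname{diag}(g_i)\mathcal L\sigma+w$. Apply Lemma 2 to the weights $g_ia_{ij}$ in the time scale $K(t)=\int_0^tk$. This gives
$$D(t)\le\kappa_0e^{-2\mu(K(t)-K(m))}D(m)+\kappa_0\int_m^te^{-2\mu(K(t)-K(s))}\operatorname{osc}w(s)\,ds.$$
For large $m$ we have $\dot k/k\le3/\epsilon\le\mu k$ on $[m,\infty)$. Thus $k(t)\le k(s)e^{\mu(K(t)-K(s))}$ for $m\le s\le t$, and
$$k(t)D(t)\le\kappa_0e^{-\mu(K(t)-K(m))}k(m)D(m)+\frac{\kappa_0}{\mu}\sup_{[m,t]}\operatorname{osc}w.\tag{18}$$
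By Step 3, $\delta\le b$ on $[m,\infty)$, so the supremum is at most $\kappa F(t)$. Inserting (17), we get
$$D(t)\le\kappa F(t)\epsilon(t)^3\Big[1+\frac{e^{-\mu(K(t)-K(m))}}{\epsilon(m)}\Big].$$
There are two cases.

- If $t\le m+\frac12$, the right side is at most $2\kappa F(t)\epsilon(t)^2$, while $r(t)\ge\epsilon(t)/2$.
- If $t>m+\frac12$, the exponential is at most $e^{-\mu k(m)/2}\le\epsilon(m)$ for large $m$. The right side is then at most $2\kappa F(t)\epsilon(t)^3$, while $r(t)\ge\epsilon(t)^2$.

In both cases $D(t)\le4\kappa F(t)\epsilon(t)r(t)$. By (U), we can fix $m$ so large that this implies
$$N\overline aD(t)\le r(t)/4.\tag{19}$$

Let $t_1=\inf\{t\ge m:N\overline aD(t)>r(t)/2\}$, and suppose that it is finite. By (10), the barriers vanish on $[m,t_1)$, so (19) holds at $t_1$. Since $D$ is continuous and $r$ is right-continuous, $N\overline aD<r/2$ at and just after $t_1$. This is a contradiction.

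The barriers therefore vanish on $[m,\infty)$, where $\|u_i\|\le N\overline akD$. Inequality (18) now holds for this $m$ and every larger one. Since $\operatorname{osc}w\le\kappa\delta+\operatorname{osc}f$ and $\delta\to0$, both input bounds follow, with $\kappa_u=N\overline a\kappa_0/\mu$. ∎

The next result strengthens the conclusion of [1] on the consensus error.

**Corollary 1.** Let Assumptions 1 and 2 hold, and take $\epsilon=e^{-t^2}$. Suppose that $\|f_i(x,t)\|\le d_i+e_i\|x_i\|$ for some unknown constants $d_i,e_i\ge0$. Then every maximal solution is global, and
$$\max_{i,j}\|x_i(t)-x_j(t)\|=O(e^{-\alpha t}).$$
Moreover, $\|u_i(t)\|=O(1+\sup_{s\le t}\|x(s)\|)$. The inputs are bounded if $x$ is bounded or if all $e_i=0$.

**Proof.** Let $X=\max_i\max\{\|\sigma_i\|,\|\eta_i\|\}$. The sign argument used for (11), together with (6), gives $\dot X\le\kappa(1+X)$. Thus $x$ grows at most exponentially. Lemma 3 gives global existence, and (U) holds. Theorem 1 then applies. ∎

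**Remark 1.** The design uses none of $N$, $\underline a$, $\overline a$, $g_i$, $d_i$, $e_i$. The rate $\alpha$ is independent of the network. It is arbitrary when $(A,B)$ is controllable. Otherwise it can be any number below the decay rate of the slowest uncontrollable mode, which no protocol can improve.

**Remark 2.** The envelopes in (S) and (U) can be as weak as desired. Given a continuous nondecreasing $\psi\ge1$, the function $\epsilon(t)=\int_t^{t+1}e^{-s\psi(s)}ds$ satisfies (3) and $\epsilon(t)\le e^{-t\psi(t)}$. The resulting protocol gives consensus whenever $\nu=O(\psi)$, and also whenever $F_b=O(\psi)$ for all $b$.

**Remark 3.** Unlike the adaptive gains in [1], the gain $k$ is unbounded. Exactness rules out a bound $\|u_i\|\le\bar k\|z_i\|$: consensus would then force $u_i\to0$, so unequal constant disturbances could not be cancelled. The protocol also assumes a common time origin and noise-free measurements, and we give no uniform bound on transient inputs. Finally, superlinear uncertainties can make a leaderless group escape together in finite time. This is why Theorem 1 refers to global solutions. A leader removes that possibility.

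## 4 Exact Leader-Follower Consensus with a Leader of Arbitrary Input

Add to (1) a leader
$$\dot x_0=Ax_0+Bu_0(t),$$
where $u_0$ is measurable, locally bounded, and unknown to all followers. The leader is now included in $z_i$ and in $\delta$.

**Assumption 3.** At every time, the leader has no neighbors and is a root of the switching graph.

**Theorem 2.** Suppose that Assumptions 1 and 3 hold, and let the followers use (4)–(5) with $\epsilon=e^{-t^2}$. Then every maximal solution is global. For each $1\le q<\infty$,
$$\Big(\int_t^{t+1}\|x_i-x_0\|^q\,ds\Big)^{1/q}\le\kappa_q'\,(1+\delta(0))\,e^{-\alpha t},$$
where $\kappa'_q$ is independent of the uncertainties, the leader's input and the switching. Furthermore, $\|x_i(t)-x_0(t)\|=O(e^{-\alpha t})$ in each of the following cases.

i) $\nu(t)=o(t^2)$, with no further condition on $f_i$ or $u_0$.

ii) $\|u_0(t)\|\le de^{\gamma t}$ and $\|f_i(x,t)\|\le de^{\gamma t}(1+\|x\|)^\ell$ for some unknown $d,\gamma,\ell\geq0$.

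iii) $x_0$ and $u_0$ are bounded, and each $f_i$ is bounded on bounded sets of $x$, uniformly in $t$.

The switching is unrestricted in ii) and iii). In iii), all inputs are bounded.

**Proof.** Regard the leader as an agent of the form (1) whose uncertainty is $u_0$. It has no neighbors, so the protocol assigns it zero input. Theorem 1 therefore applies to the $N+1$ agents.

Both $x_0$ and $\delta$ are bounded on bounded time intervals, so $x$ is too. Lemma 3 gives global existence, and (8) gives the integral estimate.

Case i) is condition (S). For the other cases, note that $\delta\le b$ implies $\|x\|\le\|x_0\|+b$. In case ii), $x_0$ grows at most exponentially, and hence so does $F_b$. In case iii), $F_b$ is bounded. Thus (U) holds in both cases. In case iii), the whole state is then bounded, and Theorem 1 iii) bounds the inputs. ∎

## 5 Robustness to Non-matching Disturbances

Now add a bounded measurable disturbance to each agent:
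$$\dot x_i=Ax_i+B[g_iu_i+f_i(x,t)]+\omega_i(t).\tag{20}$$
The corresponding results of [1] use a redesigned protocol and a condition stronger than stabilizability. Their residual sets depend on the graph. Here the protocol is unchanged.

**Theorem 3.** Suppose that Assumptions 1 and 2 hold. Every global solution of (20) under (4)–(5) for which (S) or (U) holds satisfies
$$\limsup_{t\to\infty}\|x_i-x_j\|\le\gamma_0\limsup_{t\to\infty}\|\Pi(\omega_i-\omega_j)\|,\qquad\gamma_0=\int_0^\infty\|e^{\Pi At}\Pi\|\,dt.$$
The constant $\gamma_0$ is independent of the number of agents, the graph and the matching uncertainties.

**Proof.** In (6), $f_i$ is replaced by $f_i+C\omega_i$, which does not affect (U). The term $\Pi\omega_i$ is added to $\dot\eta_i$. Inequality (13) is unchanged, and (14) acquires an additive constant. The estimates of $D$ in Step 3 use only the boundedness of $E$, so $D\to0$. Variation of constants for $\eta_i-\eta_j$ now gives the result. ∎

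## 6 Counterexamples

This section shows that the hypotheses above cannot be discarded by choosing another protocol. We take $g_i=1$ and uncertainties $f_i=f_i(t)$.

The *history* of agent $i$ on $[0,T)$ consists of $z_i$ and its own weights $a_{ij}$ on that interval. A *protocol* assigns to each agent a causal map from histories to bounded measurable inputs on $[0,T)$. The map may be defined only on certain histories, called *admissible*. Initial segments of admissible histories are admissible. A solution on $[0,T]$ is a Lipschitz function that has admissible histories and satisfies (1).

A protocol is *well posed* if, for the switching graphs under consideration and every locally bounded $f$, each solution on an interval $[0,T]$, $T\ge0$, extends to $[0,\infty)$.

A protocol is *open* if every admissible history with constant weights and Lipschitz $z_i$ stays admissible when $z_i$ is changed by a Lipschitz function that vanishes at $0$ and has sufficiently small supremum norm. Only the existence of the input is required here, not its continuous dependence on the measurement.

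Every protocol defined on all histories is open. So is (4)–(5), because a bounded input keeps $\zeta_i$ at a positive distance from the funnel boundary on $[0,T)$. The protocol (4)–(5) is also well posed on every switching graph, by Lemma 3 and the growth estimate in the proof of Corollary 1, applied on bounded intervals.

Call a Lipschitz function $y$ a *motion* if $\dot y-Ay\in\operatorname{im}B$ almost everywhere. Motions form a vector space. Any family of motions with admissible histories is a solution for suitable bounded uncertainties, namely
$$f_i=C(\dot x_i-Ax_i)-u_i.\tag{21}$$

Consider three agents $0,1,2$ with unit weights. Agent 0 has no neighbor, and the only neighbor of agent 1 is agent 0. The only neighbor of agent 2 is agent 0 in the graph $\mathcal G_0$, and agent 1 in the graph $\mathcal G_1$. Both graphs are trees rooted at 0.

**Theorem 4.** For every open, well posed protocol, there are a switching graph with values in $\{\mathcal G_0,\mathcal G_1\}$ and locally bounded uncertainties, with $f_0=0$, for which a solution satisfies
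$$\limsup_{t\to\infty}\|x_2(t)-x_0(t)\|=\infty .$$

**Proof.** The idea is to make agent 1 oscillate with small amplitude, while agent 2 follows it only on the upward strokes. It suffices to extend any solution on $[0,T]$ to $[0,T+1]$, using finitely many switches, so that $x_2-x_0$ makes an arbitrarily large excursion. Repeating this for $T=0,1,\dots$ proves the theorem.

First extend the solution with $\mathcal G_0$ and $f=0$. Let $\bar x_0,\bar x_1$ be the resulting motions of agents 0 and 1. For $v\in\operatorname{im}B$ and a Lipschitz function $\theta:[T,T+1]\to[0,1]$ with $\theta(T)=0$, set
$$\chi(t)=v\theta(t)+\int_T^te^{A(t-s)}Av\,\theta(s)\,ds,$$
and let $\chi=0$ before $T$. Then $\dot\chi=A\chi+v\dot\theta$, so $\chi$ is a motion. Also $\|\chi\|\le\kappa\|v\|$, with $\kappa$ independent of $\theta$.

By openness, we can fix $v\ne0$ so small that
$$x_0=\bar x_0,\qquad x_1=\bar x_1+\chi$$
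give agents 0 and 1 admissible histories for every such $\theta$. On $[T,T+1]$, the function $x_1-x_0-v\theta$ has a Lipschitz constant $\Lambda$ independent of $\theta$.

We construct $\theta$, the graph and $x_2$ in $2M$ consecutive steps. At the start $t_0$ of a step, select $\mathcal G_1$ if the step is odd and $\mathcal G_0$ if it is even. By well-posedness, the solution constructed so far has an auxiliary extension with this graph and $f=0$. Let $z$ be the measurement of agent 2 in that extension. After $t_0$ it is a motion, and it continues the history of agent 2 admissibly. Choose the step length $0<\tau\le1/(2M)$ so small that
$$\|z(t_0+\tau)-z(t_0)\|+\Lambda\tau\le\|v\|/4.$$

- In an odd step, raise $\theta$ linearly from 0 to 1 and put $x_2=x_1+z$.
- In an even step, lower $\theta$ linearly from 1 to 0 and put $x_2=x_0+z$.

In either case $x_2$ is continuous at $t_0$, it is a motion, and agent 2 measures exactly $z$. All three histories are admissible, so (21) makes the construction a solution.

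An odd step changes $x_2-x_0$ by $v$, up to an error of norm at most $\|v\|/4$. An even step changes it by at most $\|v\|/4$. The total change therefore has norm at least $M\|v\|/2$, and $M$ is arbitrary. Well-posedness completes the solution up to time $T+1$. ∎

Thus Theorem 1 i) has no analogue for $q=\infty$, and conditions (S) and (U) cannot both be removed from Theorem 1 ii). Theorem 4 makes no claim about protocols that exchange additional messages or are not open.

We turn to the graph condition. Call a switching graph *eventually rooted* if it is rooted at all sufficiently large times.

**Theorem 5.** For a given switching graph, the following are equivalent.

i) The graph is eventually rooted.

ii) Some well posed protocol gives $\int_t^{t+1}\delta\,ds\to0$ for all locally bounded $f(t)$ and all solutions.

iii) The protocol (4)–(5) does so.

If the graph has a dwell time and is not eventually rooted, then for every $d>0$, no well posed protocol gives $\delta\to0$ for all $f$ with $\|f_i\|\le d$.

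**Proof.** Suppose that i) holds. The protocol (4)–(5) is well posed, and (12) does not use connectivity. Hence (13) holds for all large $t$. Since $D$ is bounded on bounded intervals, (9) gives $E\to0$. This proves iii), which implies ii).

Suppose that i) fails. Then there are disjoint closed intervals $I_m$, of positive length at most 1 and tending to infinity, on each of which the graph is constant and not rooted. Such a graph has two disjoint nonempty node sets $S_0,S_1$ that no edge enters. Let $\phi$ be a limit point of $T^{-1}\int_0^Te^{-\mathcal Ls}\mathbf 1_{S_1}\,ds$ as $T\to\infty$. Then $\mathcal L\phi=0$ and $\phi\in[0,1]^N$, with $\phi=0$ on $S_0$ and $\phi=1$ on $S_1$.

Take any well posed protocol, and construct a solution inductively. Continue it through $I_m$ with $f=0$. Let $\chi$ solve $\dot\chi=A\chi+Bv$ on $I_m$, starting from zero, where $v\ne0$ is constant. The two families $x_i\pm\phi_i\chi$ produce the same measurements as $x$. They are therefore solutions with $f_i=\pm\phi_iv$ on $I_m$.

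Their errors satisfy $\delta^++\delta^-\ge2\|\chi\|$. We keep a family for which
$$\int_{I_m}\delta\,ds\ge\int_{I_m}\|\chi\|\,ds>0.$$
Scaling $v$ separately on each $I_m$ makes these integrals tend to infinity, so ii) fails.

Under a dwell time, the intervals $I_m$ can be given equal lengths. A single $v$ with $\|v\|=d$ then keeps the integrals bounded away from zero. ∎

**Remark 4.** Joint connectivity can suffice for agents without uncertainties [13, 15]. Theorem 5 shows that it does not suffice for exact rejection of matching uncertainties from relative measurements.

## 7 Conclusion

For the uncertainties considered in [1], ultimate boundedness on a fixed undirected graph has been improved to exact exponential consensus under arbitrary switching among rooted directed graphs, with or without a leader. With no growth assumption, the same protocol gives consensus along global solutions in every finite $L^q$ sense, uniformly in the uncertainties and the switching. Pointwise convergence holds under an arbitrary prescribed envelope on either of these, and no open protocol can dispense with both. It would be useful to know the best achievable error under measurement noise and input saturation.
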